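\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Oc}{\overline{\Omega}}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|_{-1/2}}
\newcommand{\Ex}{\operatorname{Ex}}

\begin{document}

\title{Sharp stability and minimax rates in travel time tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

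\begin{abstract}
We study the recovery of a conformal factor from boundary distances in dimension $m\ge2$. We prove that a weighted $L^2$ distance between the travel times is equivalent to the $H^{-1/2}$ distance between the conformal factors. This holds on compact subsets of $C^2$, only one of the two metrics has to be simple, and $C^2$ cannot be replaced by a weaker H\"older norm. We deduce that the minimax rate for estimating a simple $C^s$ conformal factor from $N$ noisy travel times is $N^{-s/(2s+m+1)}$ for every $s>2$, and that a posterior mean attains it without knowledge of $s$. For the prior of Tarikere and Zhou we more than double the known exponent.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^m$, $m\ge2$, be a bounded domain with smooth boundary, and fix a $C^2$ Riemannian metric $\bar g$ on $\Oc$. For $c\in C^2(\Oc)$ put $g_c=e^{2c}\bar g$. For $\xi,\eta\in\p\Om$, let $\G_c(\xi,\eta)$ be the infimum of the $g_c$-lengths of the curves in $\Oc$ from $\xi$ to $\eta$. The \emph{travel time tomography} problem is to find $c$ from $\G_c$. In seismology, $e^{-c}$ is the wave speed and $\G_c$ is the first arrival time.

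Shortest paths may avoid a slow region altogether, so a geometric hypothesis is needed. A metric is \emph{simple} if $\p\Om$ is strictly convex and each exponential map $\exp_x$ is a $C^1$ diffeomorphism from its domain onto $\Oc$. Equivalently, the boundary is strictly convex and there are no trapped geodesics and no conjugate points. We call $c$ simple if $g_c$ is. Simple conformal factors are determined by their travel times, by the work of Mukhometov and Romanov \cite{Mu,MR}; see also \cite{Be,Cr}.

Tarikere and Zhou \cite{TZ} made this result statistical. They proved that a posterior mean computed from $N$ noisy travel times converges at a rate $N^{-\omega}$ with $\omega<1/4$. Here we determine the optimal rate, and the stability estimate that governs it.

\subsection{Stability estimates for the deterministic problem}

Fix a smooth subdomain $\Om_0\Subset\Om$. For simple $C^3$ parameters supported in $\Oc_0$ and satisfying suitable a priori bounds, \cite[Theorems 1.2 and 1.3]{TZ} give
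\begin{equation}\label{old}
\|c_1-c_2\|_{L^2}\lesssim\|\G_{c_1}-\G_{c_2}\|_{H^1},\qquad \|\G_{c_1}-\G_{c_2}\|_{L^2}\lesssim\|c_1-c_2\|_{L^2}.
\end{equation}
The first inequality goes back to \cite{Mu,Be}, and Lam and Zhou \cite{LZ} recently obtained Finsler versions of it. The linearized problem is the geodesic X-ray transform, which gains exactly half a derivative on smooth simple manifolds \cite{SU,AS,PS}. Thus each inequality in \eqref{old} is off by half a derivative. We remove both losses. Put
\[
\nm{h}=\|\mathbf 1_\Om h\|_{H^{-1/2}(\R^m)},\qquad
\|F\|_*^2=\int_{\p\Om\times\p\Om}|F(\xi,\eta)|^2\,|\xi-\eta|^{3-m}\,d\xi\,d\eta ,
\]
where $d\xi$ and $d\eta$ denote the surface measure of $\bar g$.

\begin{Theorem}\label{stab}
Let $\K,\K'$ be compact subsets of $C^2(\Oc)$, and suppose that every element of $\K$ is simple. There is $C>0$ such that for all $c_1\in\K$ and $c_2\in\K'$,
\begin{equation}\label{two}
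C^{-1}\nm{c_1-c_2}\le\|\G_{c_1}-\G_{c_2}\|_*\le C\nm{c_1-c_2}.
\end{equation}
\end{Theorem}

The two parameters need not be close, they need not agree near $\p\Om$, and $c_2$ need not be simple. If both are supported in a fixed compact subset of $\Om$, then $\G_{c_1}-\G_{c_2}$ vanishes near the diagonal, and $\|\cdot\|_*$ may be replaced by the $L^2$ norm. This covers the classes $\mathcal C^\beta_{\ell,M}(\Om_0)$, $\beta\ge3$, of \cite[Definition 1.4]{TZ}, which consist of simple $c$ with $\|c\|_{C^\beta}<M$ and $D\exp$ bounded below by $\ell$. Their closures in $C^2$ are compact and consist of simple parameters. The theorem is false with $C^s$ in place of $C^2$ for any $s<2$ (Proposition \ref{sharp}).

The proof requires the sharp estimate for the X-ray transform of a $C^2$ metric (Proposition \ref{linear}), which I have not found in the literature. At low regularity, injectivity is known on Lipschitz functions for $C^{1,1}$ metrics \cite{IK}, and on $L^2$ for $C^{m+8}$ metrics \cite{IKL}. The latter result was improved by Kirkkopelto, Manu and Salo \cite{KMS}. In place of a pseudodifferential calculus with rough symbols, we use a velocity averaging lemma.

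\subsection{The statistical problem}

As in \cite{TZ}, put $Z_c=\log\G_c$. We observe $\D_N=(X_i,Y_i,Z_i)_{i=1}^N$, where
\[
Z_i=Z_{c_0}(X_i,Y_i)+\epsilon_i,\qquad (X_i,Y_i)\sim\mu,\qquad \epsilon_i\sim N(0,1),
\]
and the pairs $(X_i,Y_i)$ and the errors are all independent. The law of $\D_N$ is $P^N_{c_0}$. We consider two models.
\begin{itemize}
\item[(A)] The model of \cite{TZ}: $\mu$ is uniform on $\p\Om\times\p\Om$, and $c_0$ is supported in $\Oc_0$. Priors are carried by functions supported in a fixed compact subset of $\Om$.
\item[(B)] There is no support condition, and $d\mu$ is proportional to $|\xi-\eta|^{5-m}d\xi\,d\eta$.
\end{itemize}
Given a prior $\Pi_N$, our estimator is the posterior mean $\bar c_N=\E^{\Pi_N}[c\,|\,\D_N]$.

\begin{Definition}
Let $s>2$. A set $\Theta$ is \emph{$s$-admissible} if it is bounded in $C^s(\Oc)$ and its closure in $C^2(\Oc)$ consists of simple parameters. In model (A) its elements must also be supported in $\Oc_0$.
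\end{Definition}

For example, $\Theta$ may consist of a single simple parameter of class $C^s$, supported in $\Oc_0$ in model (A).

\begin{Theorem}\label{main}
In either model there is an explicit sequence of priors $\Pi_N$, depending only on $\Om$ and $\Om_0$, with the following property. For every $s>2$ and every $s$-admissible $\Theta$ there is $C>0$ such that
\begin{equation}\label{rate}
\sup_{c_0\in\Theta}P^N_{c_0}\Big(\|\bar c_N-c_0\|_{L^2(\Om)}>CN^{-\frac{s}{2s+m+1}}\Big)\to0\qquad\text{as }N\to\infty .
\end{equation}
\end{Theorem}

The priors are random wavelet series. They involve neither $s$ nor any bound on $c_0$, and they are not conditioned on simplicity. No estimator has a better rate, even locally.

\begin{Theorem}\label{lower}
Let $s>2$ and $R>0$, and let $c_*\in C^s(\Oc)$ be simple. Let $\Theta_R$ be the set of all $c_*+h$ with $h\in C_c^\infty(\Om_0)$ and $\|h\|_{C^s}+\|h\|_{H^s}\le R$. For either choice of $\mu$ there is $a>0$ such that
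\[
\liminf_{N\to\infty}\ \inf_{\hat c}\ \sup_{c\in\Theta_R}P^N_c\Big(\|\hat c-c\|_{L^2(\Om)}\ge aN^{-\frac s{2s+m+1}}\Big)\ge\frac12 ,
\]
where the infimum is over all estimators.
\end{Theorem}

\begin{remark}
Suppose that $m\le5$ and $\mu$ is uniform. Keep the $i$th observation with probability $(|X_i-Y_i|/\operatorname{diam}\Om)^{5-m}$. The retained observations form a sample from model (B), whose size is comparable to $N$ with probability tending to one. So in these dimensions the rate \eqref{rate} is attained for the uniform design with no support condition.
\end{remark}

Our last result concerns Gaussian priors. Let $C_0^\beta(\Om_0)$ be the closure of $C_c^\infty(\Om_0)$ in $C^\beta$.

\begin{Theorem}\label{gauss}
Consider model (A), and let $\beta>2$ and $\alpha>\beta+m/2$. Let $\tilde c$ be a centered Gaussian element of $C_0^\beta(\Om_0)$ whose reproducing kernel Hilbert space $\mathcal H$ embeds continuously in $H^\alpha(\Om_0)$. Let $c_0\in\mathcal H$ be simple. Then \eqref{rate} holds for $\Theta=\{c_0\}$ in the following cases.
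\begin{enumerate}
\item[(i)] The prior is the law of $\tilde c$ conditioned on a bounded Borel set $\mathcal C\subset C_0^\beta(\Om_0)$ with $c_0$ in its interior, and $s=\alpha-m/2$.
\item[(ii)] The prior is the law of $N^{-m/(4\alpha+2m+2)}\,\tilde c$, and $s=\alpha$.
\end{enumerate}
\end{Theorem}

Case (i) with $\mathcal C=\mathcal C^\beta_{\ell,M}(\Om_0)$ is the setting of \cite[Theorem 3.1]{TZ}. The exponent obtained there is less than $s/(4s+4m)$, so ours is more than twice as large. In case (ii) the rate is the minimax rate for $H^\alpha$.

The statistical arguments use the testing method of \cite{GGV}, which was brought to nonlinear X-ray problems in \cite{MNP}. The rescaling in (ii) is of the kind used in \cite{MNP}, and the passage from the direct problem to the inverse problem on a sieve follows \cite{KS}. See \cite{GLV,GZ} for adaptation with model weights and without logarithmic losses, and \cite{Ke} for optimal rates in a parabolic problem. We do not treat the endpoint $s=2$ of Theorem \ref{main}, nor the uniform design without a support condition when $m\ge6$.

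Section \ref{sec2} contains the proof of Theorem \ref{stab}, and Section \ref{sec3} the proofs of the statistical results.

\section{Forward and inverse estimates}\label{sec2}

We use the standard properties of simple metrics \cite[Chapter 3]{PSU}, whose proofs apply to $C^2$ metrics because the geodesic flow is $C^1$. Simplicity is an open condition in $C^2$, and a simple metric extends to a simple metric on a slightly larger domain. The distance function is $C^2$ off the diagonal. The exponential map and its inverse depend continuously, in $C^1$, on the metric in $C^2$.

In Sections \ref{s21}--\ref{s23}, $g$ is a simple $C^2$ metric with boundary distance function $\G$, and $K\subset\Om$ is compact. Constants may depend on $K$ and are locally uniform for $g\in C^2$. For $z=(\xi,\eta)$ with $\xi\ne\eta$, let $\gamma_z:[0,\G(z)]\to\Oc$ be the unit speed geodesic from $\xi$ to $\eta$. Santal\'o's formula reads
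\[
\int_{S\Om}F=\int\!\int_0^{\G(z)}F(\gamma_z(t),\dot\gamma_z(t))\,dt\,dz ,
\]
where $dz$ is the Liouville measure on the space of geodesics. Its density with respect to the surface measure of $g$ is the product of the normal components of $\dot\gamma_z$ at the two ends, divided by the determinant of the normal Jacobi matrix. By strict convexity each normal component is comparable to $|\xi-\eta|$, and the determinant is comparable to $|\xi-\eta|^{m-1}$. Hence
\begin{equation}\label{liou}
\|F\|_{L^2(dz)}\asymp\|F\|_* .
\end{equation}
The X-ray transform is $Ih(z)=\int_0^{\G(z)}h(\gamma_z(t))\,dt$. We write $|h|_z$ for the norm of $h\circ\gamma_z$ in the dual of $H^1(0,\G(z))$, so that $|Ih(z)|\le C|h|_z$.

\subsection{The linear forward estimate}\label{s21}

For $F=0$ the next lemma is the averaging lemma of \cite{GLPS}. The proof uses the commutator method of \cite{JLT,AL}, with a multiplier chosen to tolerate a Lipschitz force.

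\begin{Lemma}\label{avg}
Let $F:\R^{2m}\to\R^m$ be bounded and Lipschitz, and let $\psi\in C_c^\infty(\R^m)$. Suppose that $u\in L^2(\R^{2m})$ has compact support and that $f=v\cdot\nabla_xu+F\cdot\nabla_vu\in L^2$. Then
\[
\Big\|\int u(\cdot,v)\psi(v)\,dv\Big\|_{H^{1/2}}\le C(\|u\|_{L^2}+\|f\|_{L^2}),
\]
where $C$ depends only on $\psi$ and $\|F\|_{W^{1,\infty}}$.
\end{Lemma}

\begin{proof}
By Friedrichs' lemma we may assume that $u$ is smooth. Let $(k,\zeta)$ be dual to $(x,v)$, write $\langle k,\zeta\rangle=(1+|k|^2+|\zeta|^2)^{1/2}$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and put
\[
a=\frac{k}{\langle k,\zeta\rangle},\qquad b=\frac\zeta{\langle\zeta\rangle},\qquad q=a\cdot b .
\]
Under the Fourier transform $v\cdot\nabla_x$ becomes $-k\cdot\nabla_\zeta$. Thus $2\operatorname{Re}(v\cdot\nabla_xu,q(D)u)=\int(k\cdot\nabla_\zeta q)|\hat u|^2$, and
\[
k\cdot\nabla_\zeta q=\frac1{\langle k,\zeta\rangle}\Big(\frac{|k|^2}{\langle\zeta\rangle}-\frac{(k\cdot\zeta)^2}{\langle\zeta\rangle^3}\Big)-\frac{(k\cdot\zeta)^2}{\langle\zeta\rangle\langle k,\zeta\rangle^3}\ \ge\ \frac{|k|^2}{\langle k\rangle\langle\zeta\rangle^4}-1 .
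\]
For $Y=F\cdot\nabla_v$ we have $2\operatorname{Re}(Yu,q(D)u)=\big(([q(D),Y]-(\operatorname{div}_vF)q(D))u,u\big)$, and
\[
[q(D),Y]=\sum_j a_j(D)[b_j(D),Y]+[a_j(D),Y]b_j(D).
\]
By the Calder\'on--Coifman--Meyer theorem \cite{CM}, the commutator of a Fourier multiplier in $S^0_{1,0}$ with a Lipschitz vector field is bounded on $L^2$. We apply this to $a_j$ on $\R^{2m}$, and to $b_j$ on $\R^m_v$ for each fixed $x$. It follows that
\[
\int\langle k\rangle\langle\zeta\rangle^{-4}|\hat u|^2\le C\|u\|_{L^2}(\|u\|_{L^2}+\|f\|_{L^2}).
\]
The Fourier transform of $\int u\psi\,dv$ is a multiple of $\int\hat u(k,\zeta)\hat\psi(-\zeta)\,d\zeta$, so the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{fwd}
If $h\in L^2$ is supported in $K$, then $\int|h|_z^2\,dz\le C\nm{h}^2$.
\end{Lemma}

\begin{proof}
Let $\phi(z,\cdot)\in H^1(0,\G(z))$ be the Riesz representative of $h\circ\gamma_z$, and regard $\phi$ as a function on $S\Om$. Then $\p_t$ is the geodesic vector field, and Santal\'o's formula gives
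\[
A:=\int|h|_z^2\,dz=\|\phi\|_{L^2}^2+\|\p_t\phi\|_{L^2}^2=\int_\Om h(x)\int_{S_x\Om}\phi\,dS\,dV_g .
\]
Choose $\chi\in C_c^\infty(\Om)$ equal to $1$ on $K$, and $\theta\in C_c^\infty(0,\infty)$ with $\int\theta(r)r^{m-1}dr=1$. Put $u(x,v)=\chi(x)\theta(|v|_g)\phi(x,v/|v|_g)$. The geodesic spray has the form $v\cdot\nabla_x+F\cdot\nabla_v$ with $F\in C^1$, and it annihilates $|v|_g$. After cutting off $F$ outside the support of $u$, Lemma \ref{avg} gives $\|\int u\,dv\|_{H^{1/2}}\le CA^{1/2}$. Therefore
\[
A=\int h\,\det g\,\Big(\int u\,dv\Big)dx\le C\nm{h}A^{1/2}.\qedhere
\]
\end{proof}

In particular $I$ extends by continuity to the elements of $H^{-1/2}$ supported in $K$.

\subsection{The linear inverse estimate}\label{s22}

The Jacobian of the exponential map is merely continuous, but it is differentiable along each geodesic. The following class of weights records this. Let $\W$ be the algebra of functions $w(z,t,t')$, defined for $0<t,t'<\G(z)$, such that $w$, $\p_tw$, $\p_{t'}w$ and $\p_t\p_{t'}w$ are continuous. Convergence in $\W$ means locally uniform convergence of these four functions. Smooth functions are dense in $\W$, by mollification. For $w\in\W$ define $T_w$ by
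\[
\int fT_wh\,dx=\int\!\!\iint w(z,t,t')f(\gamma_z(t))h(\gamma_z(t'))\,dt\,dt'\,dz .
\]

We compute the kernel of $T_w$. In a parallel orthonormal frame of $\dot\gamma_z^\perp$, let $J(t,t')$ solve the Jacobi equation $\p_{t'}^2J+R(t')J=0$ with $J=0$ and $\p_{t'}J=\mathrm{Id}$ at $t'=t$. The matrix $A=J/(t'-t)$ is continuous, and $\det A>0$. Since $\p_{t'}[(t'-t)\p_{t'}J-J]=-(t'-t)RJ$, we have
\begin{align*}
\p_{t'}A&=-\frac1{(t'-t)^2}\int_t^{t'}(r-t)R(r)J(t,r)\,dr,\\
\p_t\p_{t'}A&=-\frac2{(t'-t)^3}\int_t^{t'}(r-t)^2R(r)A(t,r)\,dr+\frac1{(t'-t)^2}\int_t^{t'}(r-t)R(r)(A-\p_tJ)(t,r)\,dr .
\end{align*}
The substitution $r=t+\sigma(t'-t)$ shows that both expressions are continuous across $t=t'$. So is $\p_tA$, because $A(t,t')=A(t',t)^T$. Writing $x=\gamma_z(t)$ and $y=\gamma_z(t')$, we conclude that
\[
\kappa=\frac{\sqrt{\det g(x)\det g(y)}}{\det A}
\]
is a positive element of $\W$ which depends continuously on $g\in C^2$. By Santal\'o's formula and geodesic polar coordinates, the kernel of $T_w$ with respect to Lebesgue measure is
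\begin{equation}\label{kernel}
\sum w\kappa\,|t-t'|^{1-m},
\end{equation}
where the sum is over the two orientations of the geodesic through $x$ and $y$.

\begin{Lemma}\label{cpt}
Let $\chi\in C_c^\infty(\Om)$ and $w\in\W$. Then $\chi T_w\chi:H^{-1/2}\to H^{1/2}$ is bounded. Among weights with $w(z,t,t)=0$, this operator is compact, and it depends continuously in norm on $(g,w)\in C^2\times\W$.
\end{Lemma}

\begin{proof}
For fixed $z$, the double integral defining $\int f\chi T_w\chi h$ is at most $|f|_z|h|_z$ times the norm of $\chi(x)\chi(y)w$ in $H^1_t\otimes H^1_{t'}$. By Lemma \ref{fwd}, the operator norm is therefore bounded by a seminorm of $w$ in $\W$.

Suppose that $w(z,t,t)=0$. Approximate $w\kappa$ in $\W$ by a smooth function, and subtract from this function its value at $(z,t,t)$. This shows that $w\kappa$ is a limit in $\W$ of functions $(t'-t)\psi$ with $\psi$ smooth. By the first paragraph, it suffices to prove compactness when $w\kappa=(t'-t)\psi$.

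The pair $(z,t)$ is a $C^1$ function of $x$ and of the unit vector $\pm\exp_x^{-1}(y)/d_g(x,y)$, and $t'-t=\pm d_g(x,y)$. Hence $|\nabla_{x,y}(z,t,t')|\le C|x-y|^{-1}$ for $x,y\in\operatorname{supp}\chi$. By \eqref{kernel}, the kernel $k$ of $\chi T_w\chi$ is $C^1$ off the diagonal, and
\begin{equation}\label{weak}
|k(x,y)|\le C|x-y|^{2-m},\qquad|\nabla_{x,y}k(x,y)|\le C|x-y|^{1-m}.
\end{equation}
Weakly singular kernels define compact operators on $L^2$. So the operator is compact from $L^2$ to $H^1$, and by duality from $H^{-1}$ to $L^2$. Interpolation gives compactness from $H^{-1/2}$ to $H^{1/2}$.

If $(g_j,w_j)\to(g,w)$, then $w_j\kappa_j\to w\kappa$ in $\W$, so the same $\psi$ serves as an approximation for all large $j$. For fixed $\psi$, the kernels satisfy \eqref{weak} uniformly and converge locally in $C^1$ off the diagonal. Schur's test and interpolation give convergence in norm.
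\end{proof}

\begin{Proposition}\label{linear}
If $h\in H^{-1/2}$ is supported in $K$, then $\|Ih\|_{L^2(dz)}\asymp\nm{h}$.
\end{Proposition}

\begin{proof}
The upper bound follows from Lemma \ref{fwd}. We prove the lower bound in four steps.

\emph{Step 1: a parametrix.} Consider
\[
Ph(x)=\int h(x+v)|v|^{1-m}dv,\qquad Bh(x)=\int h(\exp_xv)|v|^{1-m}dv,
\]
where $|v|$ is the Euclidean norm and the second integral is over the domain of $\exp_x$. By \eqref{kernel} and polar coordinates, $P=T_p$ and $B=T_b$ on $\Om$, where
\[
p=\frac1{2\kappa}\Big(\frac{|t-t'|}{|\gamma_z(t)-\gamma_z(t')|}\Big)^{m-1},\qquad b=\frac{|\dot\gamma_z(t)|^{1-m}}{2\det g(\gamma_z(t))}.
\]
Geodesics are $C^3$ in $t$, so $p,b\in\W$. Moreover $p=b$ when $t=t'$.

Differentiation under the integral gives $\p_iBh=\sum_jT_{bW_i^j}\p_jh$, where $W=D_x\exp_x(v)$ is evaluated at $x=\gamma_z(t)$ and $v=(t'-t)\dot\gamma_z(t)$. The matrix $W$ is a block of $\Phi(t')\Phi(t)^{-1}$, where $\Phi$ is a fundamental matrix of the linearized geodesic equation along $\gamma_z$. So its entries belong to $\W$, and $W=\mathrm{Id}$ when $t=t'$. Since $P$ commutes with $\p_i$,
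\[
P-B=T_{p-b},\qquad\p_i(P-B)=\sum_jT_{p\delta_i^j-bW_i^j}\,\p_j ,
\]
and all the weights here vanish when $t=t'$. Choose $\chi_0,\chi\in C_c^\infty(\Om)$ with $\chi_0=1$ near $K$ and $\chi=1$ near $\operatorname{supp}\chi_0$. By Lemma \ref{cpt}, $\chi(P-B)\chi$ is compact from $H^{-1/2}$ to $H^{1/2}$, and also from $H^{1/2}$ to $H^{3/2}$.

The operator $P$ is a multiple of $|D|^{-1}$. So for a suitable multiple $Q$ of $\langle D\rangle$, the difference $\chi_0-\chi_0Q\chi P\chi$ has order $-1$. For $h$ supported in $K$ we obtain
\begin{equation}\label{param}
h=\chi_0Q\chi Bh+S_gh,\qquad S_g=\chi_0Q\chi(P-B)\chi+(\chi_0-\chi_0Q\chi P\chi).
\end{equation}
The operator $S_g$ is compact on $H^{-1/2}$ and on $H^{1/2}$. As an operator on $H^{-1/2}$, it depends continuously in norm on $g\in C^2$. Finally, $b$ does not depend on $t'$, so $|\int f\chi Bh|\le C\int|f\chi|_z|Ih(z)|\,dz$. By Lemma \ref{fwd},
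\begin{equation}\label{BI}
\nm{\chi_0Q\chi Bh}\le C\|Ih\|_{L^2(dz)}.
\end{equation}

\emph{Step 2: if $Ih=0$, then $h\in H^{1/2}$.} In this case $h=S_gh$. Let $E$ be a Fourier cutoff to a large ball. By compactness, $S'=(1-E)S_g$ has norm less than $1/2$ on both $H^{-1/2}$ and $H^{1/2}$. Since $ES_gh\in H^{1/2}$, the series $h=\sum_{j\ge0}(S')^jES_gh$ converges in $H^{1/2}$.

\emph{Step 3: if $Ih=0$, then $h=0$.} Let $g$ and $n^2g$ be smooth simple metrics, and put $D=\G_{n^2g}-\G_g$. Beylkin's inequality (\cite{Be}; see \cite[Theorem 2.1]{TZ}) gives
\[
\int_\Om(n-1)(n^{m-1}-1)\,dV_g\le C_m\sum_{i+j=m-2}\int\big|d_\xi D\wedge d_\eta D\wedge(d_\xi d_\eta\G_g)^i\wedge(d_\xi d_\eta\G_{n^2g})^j\big|,
\]
with $C_m$ depending only on $m$. Take $n=1+\ve f$ with $f\in C_c^\infty(\Om)$, divide by $\ve^2$, and let $\ve\to0$. This gives
\[
\int_\Om f^2\,dV_g\le C_m\int\big|d_\xi If\wedge d_\eta If\wedge(d_\xi d_\eta\G_g)^{m-2}\big| .
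\]
The integrand is supported away from the diagonal, and both sides are continuous in $g\in C^2$. So the inequality holds for our $C^2$ metric. For $f$ supported in a fixed compact neighborhood of $K$, it gives $\|f\|_{L^2}\le C\|d(If)\|_{L^2}$.

On the other hand, $\p_zIf=\int\p_z\gamma_z\cdot\nabla f(\gamma_z)\,dt$, and $\p_z\gamma_z$ is bounded in $C^1_t$ on the geodesics concerned. Lemma \ref{fwd} therefore gives $\|If\|_{H^1}\le C\|f\|_{H^{1/2}}$. Let $f$ run through mollifications of $h\in H^{1/2}$. Then $If\to Ih=0$ in $H^1$, and so $h=0$.

\emph{Step 4: conclusion.} If the lower bound fails in every neighborhood of $g$, there are $g_j\to g$ and $h_j$ supported in $K$ with $\nm{h_j}=1$ and $I_{g_j}h_j\to0$. By \eqref{param} and \eqref{BI}, $h_j-S_gh_j\to0$. So a subsequence converges to some $h$ with $\nm{h}=1$. The operators $I_{g_j}$ are uniformly bounded and converge to $I_g$ on smooth functions. Hence $I_gh=0$, which contradicts Step 3.
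\end{proof}

\subsection{The linearization error}\label{s23}

The next estimate is a tangential cone condition in the sense of \cite{HNS}. Its right side contains the same weak norm as Proposition \ref{linear}, so the error can be absorbed without loss.

\begin{Proposition}\label{cone}
Let $h\in C^2$ be supported in $K$, with $\|h\|_{C^2}$ sufficiently small. Then $\mathcal R=\G_g+Ih-\G_{(1+h)^2g}$ is nonnegative, and
\[
\|\mathcal R\|_{L^2(dz)}\le C\|h\|_{C^2}\nm{h}.
\]
\end{Proposition}

\begin{proof}
Put $n=1+h$ and $\gamma=\gamma_z$. The metric $n^2g$ is simple. Let $u$ be its distance function from $\xi$. With all operations taken with respect to $g$, we have $|\nabla u|=n$ and $\nabla^2u(\nabla u)=n\nabla n$. Put $e(t)=(\nabla u-n\dot\gamma)(\gamma(t))$. Then
\[
\mathcal R(z)=\int_0^{\G(z)}\big(n-\langle\nabla u,\dot\gamma\rangle\big)dt=\int_0^{\G(z)}\frac{|e|^2}{2n}\,dt,\qquad D_te=\nabla^\perp h-n^{-1}\nabla^2u(e),
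\]
where $\nabla^\perp h$ is the component of $\nabla h$ normal to $\dot\gamma$. We have $e=0$ for $t<d_g(K,\p\Om)$, and $\nabla^2u$ is uniformly bounded along the rest of $\gamma$. In a parallel frame, Gronwall's inequality gives
\[
\|e\|_{L^2_t}\le C\Big\|\int_0^t\nabla^\perp h\Big\|_{L^2_t}\le C|\nabla h|_z .
\]
The last step follows by duality, since the frame and the normal projection are bounded in $C^1_t$. Thus $0\le\mathcal R(z)\le C|\nabla h|_z^2$.

We now interpolate pointwise in $z$, in the manner of Hedberg \cite{He}. Let $h=\sum_{j\ge0}h_j$ be a Littlewood--Paley decomposition, and let $\chi\in C_c^\infty(\Om)$ equal $1$ on $K$. Put
\[
q_j(z)=|\chi\nabla h_j|_z,\qquad G(z)^2=\sum_j4^{-j}q_j(z)^2 .
\]
Lemma \ref{fwd} gives $\|G\|_{L^2(dz)}\le C\nm{h}$. Also $q_j\le C\|\nabla h_j\|_\infty\le C2^{-j}\|h\|_{C^2}$. Hence
\[
|\nabla h|_z\le\sum_j\min\big\{2^jG(z),\,C2^{-j}\|h\|_{C^2}\big\}\le C\big(G(z)\|h\|_{C^2}\big)^{1/2}.
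\]
So $\mathcal R\le C\|h\|_{C^2}G$, and the result follows.
\end{proof}

\begin{Proposition}\label{local}
Every simple $c_*$ has a neighborhood in $C^2(\Oc)$ on which \eqref{two} holds for all pairs $c_1,c_2$.
\end{Proposition}

\begin{proof}
Extend $\bar g$ and $c_*$ so that $g_{c_*}$ is simple on a larger domain $\Om'\Supset\Om$. Let $\Ex$ be the usual $C^2$ extension operator, given by a finite sum of reflections in a collar of $\p\Om$ and a cutoff in $\Om'$. Then $\Ex h$ is a finite sum of smooth multiples of pullbacks of $\mathbf 1_\Om h$ by smooth diffeomorphisms. So $\|\Ex h\|_{H^{-1/2}}\le C\nm{h}$.

For $c_1$ near $c_*$, extend $c_1$ as $c_*+\Ex(c_1-c_*)$. The metric $g=g_{c_1}$ is then simple on both domains. Each of its geodesics in $\Om'$ meets $\Oc$ in at most one segment, and the Liouville measure of $\Om$ is the restriction of that of $\Om'$.

Put $h=e^{c_2-c_1}-1$. This is $c_2-c_1$ times a function which is bounded in $C^2$ together with its reciprocal, so $\nm{h}\asymp\nm{c_2-c_1}$. Proposition \ref{linear} on $\Om'$, applied to $\mathbf 1_\Om h$, and \eqref{liou} give
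\[
\|Ih\|_*\asymp\nm{h}.
\]
The quantity $\G_{c_1}+Ih-\G_{c_2}$ is the amount by which the $g_{c_2}$-length of $\gamma_z$ exceeds the distance between its ends. By the triangle inequality, it is at most the corresponding excess of the whole $g$-geodesic in $\Om'$ for the metric $(1+\Ex h)^2g$. Proposition \ref{cone} on $\Om'$ now gives
\[
\|\G_{c_2}-\G_{c_1}-Ih\|_*\le C\|h\|_{C^2}\nm{h}.
\]
The last two displays prove \eqref{two} when the neighborhood is small enough.
\end{proof}

\subsection{Global stability}

We next compare a simple parameter with an arbitrary one. The proof is a quantitative form of Croke's volume argument \cite{Cr}, combined with the observation that simplicity can be read from the boundary distances (see \cite{Iv}).

\begin{Proposition}\label{global}
Let $\K\subset C^2(\Oc)$ be a compact set of simple parameters. There is $C>0$ such that for all $M\ge1$, $c_0\in\K$ and $\|c\|_{C^2}\le M$,
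\[
\|c-c_0\|_{L^2}\le\exp(e^{CM})\,\|\G_c-\G_{c_0}\|_\infty^{1/12}.
\]
\end{Proposition}

\begin{proof}
Write $g=g_{c_0}$, $f=c-c_0$ and $\tilde g=e^{2f}g$, with boundary distances $\G$ and $\tilde\G$. Let $\ve>0$ be an upper bound for $|\tilde\G-\G|$. The letter $\Lambda$ denotes constants of the form $e^{CM}$, which may change from line to line. We may assume that $\ve\le e^{-\Lambda}$, since otherwise the bound $\|f\|_{L^2}\le CM$ suffices.

\emph{Step 1: $f$ and $\nabla f$ are small on $\p\Om$.} Fix $\xi\in\p\Om$, and take $\eta\in\p\Om$ with $\G(\xi,\eta)=r$ small. All shortest curves from $\xi$ to $\eta$ considered in this step stay within distance $\Lambda r$ of $\xi$. Thus $\tilde\G(\xi,\eta)=e^{f(\xi)}r+O(\Lambda r^2)$. Taking $r=\ve^{1/2}$ gives $|f|\le\Lambda\ve^{1/2}$ on $\p\Om$. By interpolation, the tangential gradient is at most $\Lambda\ve^{1/4}$.

From now on let $r=\ve^{1/6}$. Let $\rho$ be a smooth function, positive in $\Om$ and equal near $\p\Om$ to the Euclidean distance from $\p\Om$. Put $a=\p_\rho f(\xi)$. Within distance $\Lambda r$ of $\xi$,
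\[
|f-a\rho|\le\Lambda(r^3+r\rho).
\]
For $|b|\le b_0$, with $b_0>0$ fixed and small, the metrics $e^{2b\rho}g$ are uniformly simple. Let $\G^b$ denote their boundary distances. The derivative $\p_b\G^b(\xi,\eta)$ is the integral of $\rho$ along the geodesic from $\xi$ to $\eta$. It is at least $r^3/C$, since strict convexity makes $\rho$ uniformly concave along short boundary geodesics.

Suppose that $a\ge2\Lambda r$, and put $b=\min(a/2,b_0)$. Then $f\ge b\rho-\Lambda r^3$ near $\xi$, so at $(\xi,\eta)$
\[
\G+r^6\ge\tilde\G\ge e^{-\Lambda r^3}\G^b\ge\G+br^3/C-\Lambda r^4 .
\]
Hence $b\le\Lambda r$, and so $a\le\Lambda r$. The case $a\le-2\Lambda r$ is the same, with $b=-\min(|a|/2,b_0)$ and the inequalities reversed. We conclude that $|f|\le\Lambda r^2$ and $|\nabla f|\le\Lambda r$ wherever $\rho\le2r$.

\emph{Step 2: reduction to compact support.} Multiply $f$ by a cutoff function of $\rho/r$ which vanishes for $\rho\le r$ and equals $1$ for $\rho\ge2r$. This changes $f$ and $\tilde\G$ by at most $\Lambda r^2$. The new $f$ satisfies $\|f\|_\infty\le CM$ and $\|f\|_{C^2}\le\Lambda$. Extend it by zero to a larger domain $\Om'$ on which $g$ is simple. By compactness of $\K$, finitely many domains $\Om'$ suffice, and the constants are uniform.

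A shortest curve of either metric in $\overline{\Om'}$ is a geodesic, by strict convexity of $\p\Om'$. It cannot leave $\Oc$ and then return. Such an excursion would be a $g$-geodesic between two points of $\p\Om$, and the unique such geodesic lies in $\Oc$. We may therefore replace the part inside $\Oc$ by a shortest curve of the other metric. This shows that the two boundary distance functions of $\Om'$ differ by at most $\ve'=\Lambda r^2$.

\emph{Step 3: comparison of exit times.} We now work on $\Om'$, and $\G,\tilde\G$ refer to this domain. Let $d$ be the distance function of $g$, and let $\delta=d(\Oc,\p\Om')$. For an inward unit vector $(\xi,v)$ at $\p\Om'$, let $\tau$ and $\tilde\tau$ be the exit times for the two metrics. We claim that
\begin{equation}\label{exit}
\tilde\tau(\xi,v)\le\tau(\xi,v)+e^\Lambda\sqrt{\ve'} .
\end{equation}
This is clear if the $g$-geodesic misses $\Oc$. Otherwise this geodesic is uniformly transversal to $\p\Om'$ at both ends. Let $\eta$ be its exit point, let $\sigma$ be a unit speed $\tilde g$-shortest curve from $\xi$ to $\eta$, and put $y=\sigma(\delta/2)$. For $\xi'\in\p\Om'$ within distance $\delta/4$ of $\xi$,
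\[
\G(\xi',\eta)-\ve'\le\tilde\G(\xi',\eta)\le d(\xi',y)-d(\xi,y)+\tilde\G(\xi,\eta)\le d(\xi',y)-d(\xi,y)+\G(\xi,\eta)+\ve' .
\]
Thus $\varphi=d(\cdot,y)-d(\cdot,\eta)$ satisfies $\varphi(\xi')\ge\varphi(\xi)-2\ve'$. Since $\varphi$ is bounded in $C^2$ there, its tangential gradient at $\xi$ is $O(\sqrt{\ve'})$. That gradient is the tangential part of $v-\dot\sigma(0)$. By transversality, $|v-\dot\sigma(0)|\le C\sqrt{\ve'}$. The same argument at $\eta$ shows that $\sigma$ exits uniformly transversally.

The geodesic vector field of $\tilde g$ has Lipschitz constant at most $\Lambda$ on the relevant set. By Gronwall's inequality, the $\tilde g$-geodesic with initial vector $v$ stays within $e^\Lambda\sqrt{\ve'}$ of $\sigma$ in phase space, for as long as both are defined. It therefore exits no later than $\tilde\G(\xi,\eta)+e^\Lambda\sqrt{\ve'}$. This proves \eqref{exit}.

\emph{Step 4: comparison of volumes.} Consider the $\tilde g$-unit vectors which lie on geodesics entering from $\p\Om'$. They form an open set by strict convexity, and a closed set because the exit times \eqref{exit} are bounded. The sphere bundle is connected, so $\tilde g$ has no trapped geodesics. Put $n=e^f$. Santal\'o's formula for both metrics and \eqref{exit} give
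\[
\int(n^m-1)\,dV_g\le e^\Lambda\sqrt{\ve'} .
\]
Integrating $-\ve'\le\tilde\G-\G\le I(n-1)$ against $dz$ gives $\int(n-1)\,dV_g\ge-C\ve'$. Since $(n-1)^2\le n^m-1-m(n-1)$ for $n>0$, we get $\|n-1\|_{L^2}^2\le e^\Lambda r$. Finally $|f|\le\Lambda|n-1|$ and $r^{1/2}=\ve^{1/12}$. Undoing the cutoff of Step 2 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By Proposition \ref{local} and compactness of $\K$, there is $\rho>0$ such that \eqref{two} holds whenever $c_1\in\K$ and $\|c_1-c_2\|_{C^2}\le\rho$. The pairs in $\K\times\K'$ with $\|c_1-c_2\|_{C^2}\ge\rho$ form a compact set. On this set $\nm{c_1-c_2}$ and $\|\G_{c_1}-\G_{c_2}\|_*$ are continuous, and neither vanishes, by Proposition \ref{global}. Their ratio is therefore bounded above and below.
\end{proof}

\begin{Proposition}\label{sharp}
Let $\Om$ be the Euclidean unit ball, and let $0<s<2$. There are smooth functions $c_\lambda$, supported in $\{|x|\le1/2\}$, such that as $\lambda\to\infty$,
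\[
\|c_\lambda\|_{C^s}\to0,\qquad \|\G_{c_\lambda}-\G_0\|_*\,/\,\nm{c_\lambda}\to\infty .
\]
\end{Proposition}

\begin{proof}
Fix $\sigma\in(s,2)$ and a cutoff $\chi\ge0$ supported in $\{|x|\le1/2\}$ and equal to $1$ on $\{|x|\le1/4\}$. Put $c_\lambda=\lambda^{-\sigma}\chi(x)\cos(\lambda x_m)$. Then $c_\lambda\to0$ in $C^s$, and $\nm{c_\lambda}\lesssim\lambda^{-\sigma-1/2}$.

Take $\xi$ near $e_1$ and $\eta$ near $-e_1$ with $|\xi_m-\eta_m|\le\kappa\lambda^{-\sigma/2}$, where $\kappa>0$ is small and fixed. These pairs have measure $\asymp\lambda^{-\sigma/2}$. Choose $a$ with $\cos(\lambda a)=-1$ and $|a-\xi_m|\le\pi/\lambda$. Take the two points of the chord $[\xi,\eta]$ at one eighth of its length from the ends, and change their last coordinates to $a$. The resulting broken line has Euclidean length at most $|\xi-\eta|+C(\kappa^2\lambda^{-\sigma}+\lambda^{-2})$. Its outer segments miss the support of $\chi$, and $c_\lambda=-\lambda^{-\sigma}\chi$ on its middle segment. For small $\kappa$ and large $\lambda$ it follows that $(\G_0-\G_{c_\lambda})(\xi,\eta)\gtrsim\lambda^{-\sigma}$. Hence $\|\G_{c_\lambda}-\G_0\|_*\gtrsim\lambda^{-\sigma-\sigma/4}$, and $\sigma/4<1/2$.
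\end{proof}

\section{Statistical inversion in the Bayesian framework}\label{sec3}

Throughout this section we write
\[
\lambda=N^{1/(2s+m+1)},\qquad\delta_N=\lambda^{-s-1/2},\qquad\text{so that}\quad N\delta_N^2=\lambda^m .
\]
The rate in \eqref{rate} is $\lambda^{-s}$. Comparison of lengths gives $\|Z_{c_1}-Z_{c_2}\|_\infty\le\|c_1-c_2\|_\infty$. In particular the likelihood is continuous in $c$, and the posterior is given by Bayes' formula. The Hellinger distance between the laws of one observation is
\[
d_H(c_1,c_2)^2=2\int\big(1-e^{-(Z_{c_1}-Z_{c_2})^2/8}\big)\,d\mu\le\|c_1-c_2\|_\infty^2 .
\]
For uniformly bounded parameters we have $|Z_{c_1}-Z_{c_2}|\asymp|\G_{c_1}-\G_{c_2}|/|\xi-\eta|$. In model (A) these differences also vanish near the diagonal. So in both models, uniformly bounded parameters satisfy
\begin{equation}\label{hell}
d_H(c_1,c_2)\asymp\|Z_{c_1}-Z_{c_2}\|_{L^2(\mu)}\asymp\|\G_{c_1}-\G_{c_2}\|_* .
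\end{equation}

\subsection{A general contraction theorem}

Let $\B_M$ be the set of $c\in C^2(\Oc)$ with
\[
\|c\|_{C^2}\le M,\qquad|\nabla^2c(x)-\nabla^2c(y)|\le\frac M{\log(e+|x-y|^{-1})} .
\]
Every bounded subset of $C^\beta$, $\beta>2$, lies in some $\B_M$.

\begin{Lemma}\label{sep}
Let $\K$ be a compact set of simple parameters and let $\rho>0$. There is $C>0$ such that for all $M\ge1$, $c_0\in\K\cap\B_M$ and $c\in\B_M$,
\[
\|c-c_0\|_{C^2}>\rho\quad\Longrightarrow\quad d_H(c,c_0)\ge\exp(-e^{CM}).
\]
\end{Lemma}

\begin{proof}
Put $h=c-c_0$. Compare $h$ with its quadratic Taylor polynomials on the sets $B(x,r)\cap\Om$. For small $r$ this gives
\[
\|h\|_{C^2}\le C\big(r^{-2-m/2}\|h\|_{L^2}+M/\log(1/r)\big).
\]
Choosing $r=e^{-C'M}$ with $C'$ large gives $\|h\|_{L^2}\ge e^{-CM}$. By Proposition \ref{global},
\[
\ve:=\|\G_c-\G_{c_0}\|_\infty\ge\exp(-e^{CM}).
\]
The functions $\G_c$ and $\G_{c_0}$ are $e^{CM}$-Lipschitz and vanish on the diagonal. So with $r=\ve e^{-CM}$ for a larger $C$, there is a ball of radius $r$ in $\p\Om\times\p\Om$ on which $|\xi-\eta|\ge r$ and $|Z_c-Z_{c_0}|\ge r$. In both models the density of $\mu$ is $\gtrsim r^3$ on this ball. Hence $d_H(c,c_0)^2\gtrsim r^{2m+3}$.
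\end{proof}

\begin{Theorem}\label{contr}
Let $s>0$, and let $\Theta$ be $\beta$-admissible for some $\beta>2$. Let $\Pi_N$ be priors on $C^2(\Oc)$ with $\sup_N\int\|c\|_{L^2}^2\,d\Pi_N<\infty$. Assume the following.
\begin{enumerate}
\item For each $\rho>0$ there is $A>0$ such that for large $N$ and all $c_0\in\Theta$,
\[
\Pi_N\big(\nm{c-c_0}\le A\delta_N,\ \|c-c_0\|_{C^2}\le\rho\big)\ge e^{-A\lambda^m}.
\]
\item For each $B>0$ there is $L>0$ with the following property. For large $N$ there are a Borel set $F_N\subset\B_{M_N}$, where $M_N=L\sqrt{\log\log N}$, and a subspace $V_N\subset H^{-1/2}$ of dimension at most $L\lambda^m$, such that $\Pi_N(F_N^c)\le e^{-B\lambda^m}$ and, for all $c\in F_N$ and $c_0\in\Theta$,
\begin{equation}\label{sieve}
\inf_{v\in V_N}\nm{c-v}\le L\delta_N,\qquad\|c-c_0\|_{L^2}\le L\big(\lambda^{1/2}\nm{c-c_0}+\lambda^{-s}\big).
\end{equation}
\end{enumerate}
Then \eqref{rate} holds.
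\end{Theorem}

\begin{proof}
All bounds below are uniform in $c_0\in\Theta$. By Proposition \ref{local} and \eqref{hell}, there is $\rho>0$ such that
\begin{equation}\label{equiv}
d_H(c_1,c_2)\asymp\|Z_{c_1}-Z_{c_2}\|_{L^2(\mu)}\asymp\nm{c_1-c_2}
\end{equation}
for parameters of the model in the ball $O=\{\|c-c_0\|_{C^2}\le\rho\}$.

Let $\ell_c=dP_c^N/dP_{c_0}^N$. On the set in (1), the Kullback--Leibler divergence and the second moment of the log-likelihood ratio of one observation are at most $C\|Z_c-Z_{c_0}\|_{L^2(\mu)}^2\le C'\delta_N^2$. By \cite[Lemma 7.3.2]{GN}, there is $A'$ such that
\begin{equation}\label{evid}
P_{c_0}^N\Big(\int\ell_c\,d\Pi_N<e^{-A'\lambda^m}\Big)\to0 .
\end{equation}
Take $F_N$ from (2), with $B=2A'+2$.

We use the following form of \cite[Theorem 7.1]{GGV}. Let $\mathcal F$ be a set of parameters. Suppose that for each $r\ge r_0$, an $r/2$-separated subset of $\{c\in\mathcal F:r\le d_H(c,c_0)\le2r\}$ has at most $e^D$ elements. Then there is a test $\phi$ such that, for a universal $\kappa>0$,
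\[
\E_{c_0}\phi\le\frac{e^{D-\kappa Nr_0^2}}{1-e^{-\kappa Nr_0^2}},\qquad\E_c(1-\phi)\le e^{-\kappa Nr_0^2}\quad\text{if }c\in\mathcal F,\ d_H(c,c_0)>r_0 .
\]

First take $\mathcal F=F_N\setminus O$. Since $e^{CM_N}=o(\log N)$, Lemma \ref{sep} shows that $d_H(c,c_0)>r_0$ on $\mathcal F$ for some $r_0=N^{-o(1)}$. The entropy bound for Lipschitz functions in the uniform norm allows $D=C(M_N/r_0)^m=N^{o(1)}$. Both errors of the test are then at most $\exp(-N^{1-o(1)})$.

Next take $\mathcal F=F_N\cap O$ and $r_0=k\delta_N$, with $k$ large. Replace the points of an $r/2$-separated set as above by their nearest points in $V_N$. By \eqref{equiv} and \eqref{sieve}, the new points are $r/C$-separated and lie in a ball of radius $Cr$ in $H^{-1/2}$. A volume comparison allows $D=CL\lambda^m$, with $C$ independent of $k$. For large $k$, both errors are at most $e^{-B\lambda^m}$.

Let $\phi$ be the maximum of the two tests, and put $G=\{c\in F_N\cap O:d_H(c,c_0)\le k\delta_N\}$. Then $\E_{c_0}\phi\to0$ and $\int_{G^c}\E_c(1-\phi)\,d\Pi_N\le2e^{-B\lambda^m}$. By Fubini's theorem and the Cauchy--Schwarz inequality,
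\[
\E_{c_0}\Big[(1-\phi)\int_{G^c}\|c-c_0\|_{L^2}\,\ell_c\,d\Pi_N\Big]=\int_{G^c}\|c-c_0\|_{L^2}\,\E_c(1-\phi)\,d\Pi_N\le Ce^{-(A'+1)\lambda^m}.
\]
Together with \eqref{evid} and Markov's inequality, this shows that with probability tending to one
\[
\int_{G^c}\|c-c_0\|_{L^2}\,d\Pi_N(c\,|\,\D_N)\le e^{-\lambda^m/2}.
\]
On $G$ we have $\|c-c_0\|_{L^2}\le C\lambda^{-s}$, by \eqref{equiv} and \eqref{sieve}. Jensen's inequality now gives \eqref{rate}.
\end{proof}

\subsection{Properties of the priors}

We will use the standard interpolation inequality
\begin{equation}\label{interp}
\|h\|_{L^2}\le C_k\big(\lambda^{1/2}\nm{h}+\lambda^{-k}\|h\|_{H^k}\big),\qquad k>0,\ \lambda\ge1,
\end{equation}
which holds on any bounded smooth domain.

We first construct the priors of Theorem \ref{main}. Place $\Oc$ inside a flat torus. In model (B) let $\chi=1$. In model (A) let $\chi\in C_c^\infty(\Om)$ equal $1$ on $\Oc_0$. Let $\psi_{jl}$, $j\ge0$, be the periodized Meyer wavelets \cite[Chapter 4]{GN}, with $O(2^{jm})$ functions at level $j$, scaled to have supremum norm comparable to $1$. The coefficients of a $C^s$ function are $O(2^{-js})$. A block $f_j=\sum_lf_{jl}\psi_{jl}$ satisfies
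\begin{equation}\label{block}
\|f_j\|_{C^k}\le C_k2^{jk}\max_l|f_{jl}|,\qquad\nm{\chi f_j}\le C2^{-j/2}\max_l|f_{jl}| .
\end{equation}
To see the second bound for $j\ge1$, note that $f_j$ has frequencies comparable to $2^j$. So $f_j=\operatorname{div}H_j$ with $\|H_j\|_\infty\le C2^{-j}\|f_j\|_\infty$. The divergence theorem gives $\|\mathbf 1_\Om\chi f_j\|_{H^{-1}}\le C2^{-j}\|f_j\|_\infty$, and we interpolate with $L^2$.

Draw independent integers $J,M\ge1$ with probabilities proportional to $\exp(-2^{Jm})$ and $\exp(-e^{e^{M^2}})$. Define $\sigma$ by $2^{J(2\sigma+m+1)}=N$. Given $J$ and $M$, draw independent coefficients
\[
f_{jl}\sim\operatorname{Uniform}[-b_j,b_j],\qquad b_j=\min\big\{M4^{-j}(j+1)^{-2},\ 2^{J-j-j\sigma}\big\},\qquad0\le j\le J .
\]
Let $\Pi_N$ be the law of the restriction to $\Oc$ of $c=\chi\sum_{j\le J}f_j$.

\begin{Lemma}\label{wav}
These priors satisfy the hypotheses of Theorem \ref{contr} for every $s>2$ and every $s$-admissible $\Theta$.
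\end{Lemma}

\begin{proof}
By \eqref{block}, $\|c\|_{C^2}\le CM$ and
\[
|\nabla^2c(x)-\nabla^2c(y)|\le CM\sum_j(j+1)^{-2}\min(1,2^j|x-y|).
\]
So $c\in\B_{CM}$, and the second moments are bounded. Each $c_0\in\Theta$ equals $\chi f^0$ on $\Oc$, where $f^0$ is a $C^s$ extension to the torus. Its coefficients satisfy $|f^0_{jl}|\le R2^{-js}$, with $R\ge1$ depending only on $\Theta$.

\emph{Condition (1).} Fix $M$ so that $M4^{-j}(j+1)^{-2}\ge2R2^{-js}$ for all $j$. Choose $J$ with $2R\lambda\le2^J<4R\lambda$. The prior probability of this pair is at least $e^{-C\lambda^m}$. By the definition of $\sigma$,
\[
2^{J(s-\sigma)}=(2^J/\lambda)^{(2s+m+1)/2}\in[2R,C].
\]
In particular $0<s-\sigma\le1$ for large $N$. For $j\le J$ it follows that
\[
2R2^{-js}\le b_j\le C2^{J-j}2^{-js}.
\]
Put $r_j=R2^{-Js}2^{-(J-j)}$. The interval of radius $r_j$ about $f^0_{jl}$ lies in $[-b_j,b_j]$, and $\log(b_j/r_j)\le C(1+J-j)$. So the conditional probability that $|f_{jl}-f^0_{jl}|\le r_j$ for all $j\le J$ and all $l$ is at least
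\[
\exp\Big(-C\sum_{j\le J}2^{jm}(1+J-j)\Big)\ge e^{-C\lambda^m}.
\]
On this event, \eqref{block} gives $\nm{c-c_0}\le C2^{-J(s+1/2)}\le C\delta_N$ and $\|c-c_0\|_{C^2}\le C2^{-J(s-2)}\to0$.

\emph{Condition (2).} Let $F_N$ be the compact set of all functions that can be drawn with $2^J\le L_0\lambda$ and $M\le\sqrt{\log\log N}$. Then $\Pi_N(F_N^c)\le Ce^{-(L_0\lambda)^m}+Ce^{-N}$, which is at most $e^{-B\lambda^m}$ if $L_0$ is large. The set $F_N$ lies in $\B_{M_N}$ and in a subspace of dimension $O(\lambda^m)$.

It remains to prove the second inequality in \eqref{sieve}. Put $\theta=2/(2s+m+3)$, and fix an integer $k>s/\theta$; then $k>s+3$. We claim that $\|c\|_{C^k}\le C\lambda^{k-s}$ on $F_N$. If $\sigma\ge s+1$, then $2^J\le\lambda^{1-\theta}$, and so
\[
\|c\|_{C^k}\le CM2^{Jk}\le C\lambda^{k-s}.
\]
If $\sigma<s+1$, then
\[
\|c\|_{C^k}\le C\sum_{j\le J}2^{jk}2^{J-j-j\sigma}\le C2^{J(k-\sigma)}=C2^{Jk}\big(2^{J(m+1)}/N\big)^{1/2}\le C\lambda^{k-s}.
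\]
This proves the claim. The truncation $c_0'=\chi\sum_{2^j\le\lambda}f^0_j$ satisfies the same bound in $C^k$. It also satisfies $\|c_0-c_0'\|_{L^2}\le C\lambda^{-s}$ and $\nm{c_0-c_0'}\le C\delta_N$. Applying \eqref{interp} to $c-c_0'$ gives \eqref{sieve}.
\end{proof}

\begin{Lemma}\label{gp}
The priors of Theorem \ref{gauss} satisfy the hypotheses of Theorem \ref{contr}, with $\Theta=\{c_0\}$ and the stated values of $s$.
\end{Lemma}

\begin{proof}
The second moments are clearly bounded. Put $\tau=\lambda^{\alpha-s-m/2}$, so that $\tau=1$ in case (i) and $\tau=\lambda^{-m/2}$ in case (ii). Let $Q_N$ be the law of $\tau\tilde c$, and let $U$ be the unit ball of $\mathcal H$.

The $k$th entropy and approximation numbers of $H^\alpha(\Om_0)\to L^2(\Om_0)$ are $O(k^{-\alpha/m})$. Those of the zero extension $L^2(\Om_0)\to H^{-1/2}(\R^m)$ are $O(k^{-1/(2m)})$; see \cite[Section 3.3]{ET}. By multiplicativity, those of $\mathcal H\to H^{-r}(\R^m)$ are $O(k^{-(\alpha+r)/m})$ for $r=0$ and $r=1/2$. The small ball theorem \cite[Theorem 1.2]{LL} converts this into
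\[
-\log\mathbb P\big(\|\tilde c\|_{H^{-r}}\le\ve\big)\le C\ve^{-m/(\alpha+r-m/2)}\qquad(0<\ve\le1).
\]
Also, every centered ball in $C_0^\beta(\Om_0)$ has positive probability. For $\rho'>0$ let
\[
E=\big\{c:\ \nm{c}\le\delta_N,\ \|c\|_{L^2}\le\lambda^{-s},\ \|c\|_{C^\beta}\le\rho'\big\}.
\]
By the Gaussian correlation inequality \cite{Ro}, the measure of this intersection of symmetric convex sets is at least the product of their measures. Hence $Q_N(E)\ge e^{-C\lambda^m}$. By \cite[Corollary 2.6.18]{GN},
\[
Q_N(c_0+E)\ge e^{-\|c_0\|_{\mathcal H}^2/(2\tau^2)}Q_N(E)\ge e^{-C\lambda^m}.
\]
For small $\rho'$, the set $c_0+E$ lies in the required $C^2$ ball, and in case (i) it lies in $\mathcal C$. This proves (1).

Let $F_N=E+L_0\lambda^{\alpha-s}U$, intersected with $\mathcal C$ in case (i). Since $\lambda^{\alpha-s}=\tau\lambda^{m/2}$, Borell's isoperimetric inequality \cite[Theorem 2.6.12]{GN} gives $\Pi_N(F_N^c)\le e^{-B\lambda^m}$ for large $L_0$. In both cases $F_N$ is bounded in $C^\beta$, uniformly in $N$.

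By the bound on approximation numbers, $\lambda^{\alpha-s}U$ lies within $H^{-1/2}$-distance $C\lambda^{\alpha-s}\lambda^{-\alpha-1/2}=C\delta_N$ of a subspace of dimension at most $\lambda^m$. This is the first part of \eqref{sieve}. For the second, write $c=e+u$ with $e\in E$ and $u\in L_0\lambda^{\alpha-s}U$, and apply \eqref{interp} on $\Om_0$ to $u-c_0$ with $k=\alpha$.
\end{proof}

\subsection{Posterior convergence and optimality}

\begin{proof}[Proof of Theorems \ref{main} and \ref{gauss}]
Apply Theorem \ref{contr}, using Lemma \ref{wav} and Lemma \ref{gp} respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\varphi=\p_1\varphi_0$, where $\varphi_0\ne0$ is smooth and supported in the unit ball. Choose $n\asymp\lambda^m$ points $x_i$ such that the balls $B(x_i,1/\lambda)$ are disjoint and lie in $\Om_0$. For $\omega\in\{0,1\}^n$ put
\[
h_\omega=\kappa\lambda^{-s}\sum_i\omega_i\,\varphi(\lambda(x-x_i)),\qquad c_\omega=c_*+h_\omega .
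\]
For small fixed $\kappa>0$ all the $c_\omega$ lie in $\Theta_R$, and $\|h_\omega\|_{C^2}\to0$ uniformly in $\omega$. Since $\varphi$ is a derivative, $\|h_\omega\|_{H^{-1}}\le C\kappa\lambda^{-s-1}$. Together with $\|h_\omega\|_{L^2}\le C\kappa\lambda^{-s}$, this gives $\nm{h_\omega}\le C\kappa\delta_N$.

The difference $\G_{c_\omega}-\G_{c_*}$ vanishes near the diagonal. So for either choice of $\mu$, Proposition \ref{local} bounds the Kullback--Leibler divergence by
\[
\operatorname{KL}(P^N_{c_\omega},P^N_{c_*})=\frac N2\|Z_{c_\omega}-Z_{c_*}\|_{L^2(\mu)}^2\le C\kappa^2\lambda^m .
\]
The Varshamov--Gilbert bound provides at least $2^{n/8}$ vectors $\omega$, including $0$, with mutual Hamming distances at least $n/8$. The corresponding parameters are at mutual $L^2$ distance $\gtrsim\kappa\lambda^{-s}$. For small $\kappa$, the divergences are less than $1/16$ of the logarithm of the number of these parameters. The Fano-type bound \cite[Theorem 2.5]{Ts} now gives the result.
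\end{proof}

\end{document}
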